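\documentclass{article}
\usepackage[paperwidth=7in, paperheight=10in, textwidth=5.25in, textheight=8.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,booktabs,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Streaming Submodular Maximization Beyond Non-negativity:\\ Tight Ratios and Pass Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be monotone and $\gamma$-weakly submodular, and let $c$ be a non-negative modular cost. Harshaw, Feldman, Ward and Karbasi showed how to find $k$ elements of value $(1-e^{-\gamma})g(\opt)-c(\opt)$, and that the coefficient is optimal. We determine what remains of this guarantee when the elements arrive in a stream and memory is nearly linear in $k$.
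For $\gamma=1$ and arbitrary order, one pass gives the optimal coefficient $\frac12-\eps$, improving on $0.382$. The coefficient does not drop if we add any constant number of budgets that may be exceeded by a factor $1+\eps$.
For every fixed $\gamma<1$ and arbitrary order, the best ratio in $q$ passes is $\tilde\Theta(\min\{1,q^2/k\})$. Thus every constant ratio needs $\tilde\Omega(\sqrt k)$ passes, even without costs, and $\tilde O(\sqrt k)$ passes recover $1-e^{-\gamma}-\eps$. The same bounds hold for rounds of distributed computation.
For random order, one pass gives the optimal coefficient $1-e^{-\gamma}-O(k^{-1/3})$. The previous ratio, without costs, was of order $\gamma^3$.
\end{abstract}

\section{Introduction}

Many selection tasks in machine learning weigh the utility of a set against its price. Often the utility has only approximately diminishing returns, as in feature selection \cite{DK11} and experimental design. Harshaw et al.\ \cite{HFWK19} captured both features in the problem
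\begin{equation}\label{eq:main}
\max_{|S|\le k}\; g(S)-c(S)\enspace,
\end{equation}
where $g$ is non-negative, monotone and $\gamma$-weakly submodular, and $c$ is non-negative and modular. The objective can be negative, so guarantees treat the two terms differently. We call an algorithm an \emph{$\alpha$-approximation} if its output satisfies $\E[g(S)-c(S)]\ge\alpha\, g(\opt)-c(\opt)$. With polynomially many queries, the best possible $\alpha$ is $1-e^{-\gamma}$ \cite{HFWK19}.

The algorithms that attain this value need random access to the ground set. For large data sets one would like to read the elements as a stream and store few of them. This is well understood when $\gamma=1$ and $c=0$: the best single-pass ratio is $1/2$, and either a random order or $O(1/\eps)$ passes raises it to $1-1/e-\eps$. Outside that case much less is known. With costs, the best single-pass coefficient has been $0.382$. For $\gamma<1$, it has been unclear whether a few passes suffice, and the guarantee for random order has been far below $1-e^{-\gamma}$.

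\paragraph{Our Contributions.} We settle all three questions. For fixed $\eps$, each of our algorithms stores $k\cdot\mathrm{polylog}(k)$ elements.
\begin{enumerate}
\item \textbf{Costs do not lower the single-pass ratio.} For $\gamma=1$ we give a deterministic single-pass $(\frac12-\eps)$-approximation (Theorem~\ref{thm:half}). This is optimal even for $c=0$ \cite{FNSZ20}. It also handles any constant number of additional budgets, up to a factor $1+\eps$ in each budget.
\item \textbf{Weak submodularity costs $\sqrt k$ passes.} For every $\gamma<1$, a $q$-pass algorithm has ratio $\tilde O(q^2/((1-\gamma)k))$, even if it may store $n/k^4$ of the $n$ elements (Theorem~\ref{thm:hard}). For fixed $\gamma$ we match this trade-off up to logarithmic factors, and we reach $1-e^{-\gamma}-\eps$ in $O(\sqrt{k\log n/\eps})$ passes (Theorem~\ref{thm:passes}). Both bounds extend to distributed algorithms.
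\item \textbf{Random order removes both obstacles.} For every $\gamma$, a single pass in random order gives a $(1-e^{-\gamma}-7k^{-1/3})$-approximation with $O(\log k)$ queries per element (Theorem~\ref{thm:random}).
\end{enumerate}

\begin{center}\small
\begin{tabular}{llll}
\toprule
Setting & Previous & This paper & Limit\\
\midrule
$\gamma=1$, one pass & $0.382$ & $1/2-\eps$ & $1/2$ \cite{FNSZ20}\\
$\gamma<1$, $q\le\sqrt k$ passes & --- & $\tilde\Omega(q^2/k)$ & $\tilde O(q^2/k)$ (this paper)\\
random order, one pass & $\Theta(\gamma^3)$, $c=0$ & $1-e^{-\gamma}-o(1)$ & $1-e^{-\gamma}$ \cite{HFWK19}\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Prior Work.}
For $\gamma=1$ and $c=0$, Badanidiyuru et al.\ \cite{BMKK14} obtained $\frac12-\eps$ in one pass. Feldman et al.\ \cite{FNSZ20} proved that $\frac12+\eps$ requires $\Omega_\eps(n/k^3)$ memory for large $k$. The ratio $1-1/e-\eps$ is attainable in $O(1/\eps)$ passes \cite{NTM18}, in $O(1/\eps)$ distributed rounds \cite{BENW16}, and in one pass in random order \cite{ASS19,LRVZ21}.

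With costs, Kazemi et al.\ \cite{KMFK21} and Nikolakaki et al.\ \cite{NET21} obtained the single-pass coefficient $(3-\sqrt5)/2\approx0.382$, which is the best we are aware of. For budgets that must be met exactly, single-pass ratios of $2/5$ for one budget \cite{HK21} and $1/(1+2d)$ for $d$ budgets \cite{YXC18} are known. Our result for budgets allows a small violation, so it is incomparable with these two.

Elenberg et al.\ \cite{EDFK17} began the study of weakly submodular streams. They ruled out a constant ratio in one pass with sublinear memory, for $\gamma=1/2$ and arbitrary order. For random order they obtained $\frac\gamma2\big(\sqrt{2-e^{-\gamma/2}}-1\big)^2$, which is about $0.016$ at $\gamma=1$. Khanna et al.\ \cite{KEDNG17} analyzed a distributed greedy algorithm under an additional subadditivity assumption. Theorem~\ref{thm:hard} shows that some additional assumption is necessary. Recent work on weak submodularity \cite{FQTWZ26,WF26} concerns matroid constraints in the offline setting.

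We use several known ideas. The distorted objective comes from \cite{F21,HFWK19}. Branching on guessed marginal values was used by Huang et al.\ \cite{HKMY22}, with memory exponential in $k$. Prices driven by a convex potential are standard in online allocation (see, e.g., \cite{AD15}). Doubling the weights of violators is Clarkson's method \cite{C95}, which was adapted to streams in \cite{AKZ19}. The conditioning argument in Lemma~\ref{lem:window} follows \cite{ASS19,LRVZ21}. Our hard instance builds on the two-layer example of \cite{EDFK17}, and it reveals one layer at a time, like the instance of \cite{BS18}.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} presents the three algorithms, and Section~\ref{sec:hard} proves the lower bound. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The ground set $\Omega$ has $n\ge2$ elements. We write $g(B\mid A)=g(A\cup B)-g(A)$, $c(S)=\sum_{e\in S}c_e$ and $x^+=\max\{x,0\}$, the last coordinatewise for vectors. A monotone function $g$ is \emph{$\gamma$-weakly submodular} if
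\[
\sum_{e\in B}g(e\mid A)\ge\gamma\, g(B\mid A)\qquad\text{for all }A,B\subseteq\Omega\enspace.
\]
The case $\gamma=1$ is submodularity. We assume $g(\varnothing)=0$, since subtracting $g(\varnothing)$ only strengthens our guarantees. We also assume that $\gamma$ is known; otherwise the guesses of the sweep in \cite{HFWK19} can be run in parallel. In the guarantees of our algorithms, $\opt$ may be any feasible set.

A \emph{streaming algorithm with memory $M$} reads the elements, with their costs, in the same order in every pass. It holds at most $M$ elements at a time, including the current one, and it may query $g$ only on sets of elements that it holds. Our lower bound places no limit on computation or on other stored information. Our algorithms store only $O(M)$ numbers.

A \emph{distributed algorithm} works in rounds. In each round, every machine is assigned at most $M$ elements and may make any queries on subsets of them. The assignment may depend on everything that all machines learned in earlier rounds.

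\paragraph{Guessing the scale.} Let $\mu=\max_e\,(g(e)-c_e)^+$. Each of our algorithms includes $\varnothing$ and the best singleton among its candidates, and returns the best candidate. We may therefore assume that $\mu<g(\opt)$ and $c(\opt)\le g(\opt)$.

The single-pass algorithms run one copy for every power of two $V$. The copy for $V$ does nothing until an element with $g(e)-c_e>\eps V/k$ arrives, and we delete it once an element with $g(e)-c_e>V$ arrives. Hence only $O(1+\log(k/\eps))$ copies need storage at any time. The copy with
\begin{equation}\label{eq:scale}
g(\opt)\le V<2g(\opt)
\end{equation}
is never deleted, and it is the one we analyze.

\section{Algorithms}\label{sec:alg}

\subsection{Branching Prices}\label{sec:half}

In this subsection $g$ is submodular. We treat cardinality, cost and budgets alike, as resources. Every element has a \emph{load} $a_e\in[0,1]^d$, and $a(S)=\sum_{e\in S}a_e$. Fix an unknown set $O$ with $g(O)\le1$ and $a(O)\le\mathbf 1$. We want a short list of sets, one of which has about half the value of $O$ and hardly more load.

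The natural rule accepts $e$ when $g(e\mid S)\ge\lambda\cdot a_e$ for a price vector $\lambda$. With several resources, a fixed $\lambda$ may exhaust one of them too early. The price of a resource should instead reflect how far our consumption is ahead of that of $O$. We cannot afford to guess when the elements of $O$ arrive, so prices may change only at events that the algorithm can observe. The analysis makes up for this by sometimes accounting for elements of $O$ \emph{before} they arrive.

Fix $\eps\in(0,\frac13]$, and let $\eta=2/\eps^2$ and $\delta=\eps^3/(10d)$. An element is \emph{small} if $\|a_e\|_1\le\delta$, and \emph{large} otherwise. There are two kinds of \emph{instructions}. Each scans the stream and extends a set $S$.
\begin{itemize}
\item $\textsc{Price}(\lambda)$, where $\lambda\in[0,2/\eps]^d$ has entries in $\delta\mathbb Z$. Add every small $e$ with $g(e\mid S)\ge\lambda\cdot a_e$. End as soon as this instruction has added load of $\ell_1$-norm at least $\delta$, or value at least $\delta^2$.
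\item $\textsc{Slot}(\sigma,v)$, where $\sigma\in[0,2]^d$ and $v\in[0,1]$ have entries in $\delta^2\mathbb Z$. Add the first $e$ with $a_e\le\sigma$ and $g(e\mid S)\ge v$, and end.
\end{itemize}
A \emph{program} is a sequence of instructions. It starts with $S=\varnothing$, and each instruction begins just after the element at which the previous one ended. Algorithm~\ref{alg:branch} runs $2^{\poly(d/\eps)}$ programs.

\begin{algorithm}[ht]
\caption{\textsc{Branching Prices}}\label{alg:branch}
\begin{algorithmic}
\STATE \textbf{Input:} utility $g$, loads $a$, error $\eps$
\FOR{every program with at most $1/\delta^2$ instructions, in parallel}
\STATE Execute the program on the stream
\ENDFOR
\STATE \textbf{Return} the list of resulting sets
\end{algorithmic}
\end{algorithm}

For the analysis we construct one good program, using knowledge of $O$ and of the whole stream. List $O$ in stream order and cut it into consecutive \emph{chunks}. Every large element is a chunk by itself. Every maximal run of small elements is cut whenever the load of the current piece reaches $\ell_1$-norm $\delta$. There are at most $d/\delta$ large chunks. There are at most $3d/\delta$ small chunks, each with load of $\ell_1$-norm at most $2\delta$.

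The construction maintains a program, its set $S$, and a prefix of $O$ whose elements we call \emph{charged}. Every element of $O$ that the program has already scanned will be charged. Let $D\in\mathbb R^d$ be the load added by \textsc{Price} instructions minus the load of the charged small elements. While $g(S)<\frac12$ and some element of $O$ is uncharged, let $Q$ be the uncharged part of the first chunk that is not fully charged. Let $\lambda$ be $\eta D^+$ rounded down to $\delta\mathbb Z^d$, and take one of three steps.
\begin{enumerate}
\item[(S1)] Suppose $Q=\{o\}$ with $o$ large. Round $a_o$ up to $\sigma$ and $g(o\mid S)$ down to $v$. Append $\textsc{Slot}(\sigma,v)$, which ends at $o$ or earlier, and charge $o$.
\item[(S2)] Suppose $Q$ consists of small elements, and $\textsc{Price}(\lambda)$, if appended, would end at the last element of $Q$ or earlier. Append it, and charge the elements of $Q$ that it scans.
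\item[(S3)] Otherwise, append nothing and charge all of $Q$. The \emph{witness} $Y$ of this step is the set that $\textsc{Price}(\lambda)$ would have added up to and including the last element of $Q$. That instruction would not yet have ended, so $g(Y\mid S)<\delta^2$.
\end{enumerate}
Each step preserves the property that scanned elements of $O$ are charged. For a step (S2) or (S3), let $x$ be the load added to $S$ and let $y$ be the load of the newly charged elements. Then $D$ changes by $x-y$, and $\|x\|_1,\|y\|_1\le2\delta$. Let $g_{\rm pr}$ and $g_{\rm sl}$ be the total value added by \textsc{Price} and \textsc{Slot} instructions, so that $g(S)=g_{\rm pr}+g_{\rm sl}$.

The first lemma shows that the prices keep our consumption close to that of $O$.

\begin{lemma}\label{lem:lead}
After every step, with the sum taken over the steps (S2) and (S3) so far,
\begin{equation}\label{eq:lead}
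\frac\eta2\|D^+\|_2^2+\sum\lambda\cdot y\;\le\; g_{\rm pr}+\eps\enspace.
\end{equation}
Moreover, $\|D^+\|_2\le2\eps$, and $\|D^+\|_2\le\eps$ if $g(S)<\frac12$.
\end{lemma}
\begin{proof}
We use induction on the steps. A step is taken only when $g(S)<\frac12$, so $\|D^+\|_2\le\eps$ before it. In particular, the entries of $\lambda$ are at most $2/\eps$, as required. After the step, $\|D^+\|_2\le\eps+2\delta\le2\eps$. It follows that $\sum\|y\|_1\le d$ and $\sum\|x\|_1\le d+\|D^+\|_1\le2d$.

The function $\Psi(D)=\frac\eta2\|D^+\|_2^2$ has the $\eta$-Lipschitz gradient $\eta D^+$. Since $x,y\ge0$, we have $\|x-y\|_2^2\le2\delta(\|x\|_1+\|y\|_1)$. Thus every step (S2) or (S3) satisfies
\[
\Psi(D+x-y)-\Psi(D)\le\lambda\cdot x-\lambda\cdot y+(\eta+1)\delta\,(\|x\|_1+\|y\|_1)\enspace,
\]
where we also used the rounding of $\lambda$. The acceptance rule gives $\sum\lambda\cdot x\le g_{\rm pr}$, and the error terms add up to at most $3d(\eta+1)\delta\le\eps$. This proves \eqref{eq:lead}. If $g(S)<\frac12$, then \eqref{eq:lead} gives $\Psi(D)\le1$, that is, $\|D^+\|_2\le\eps$.
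\end{proof}

The second lemma uses the fact that there are few witnesses and that each has very little value.

\begin{lemma}\label{lem:list}
\textsc{Branching Prices} returns a set $S$ with $a(S)\le a(O)+3\eps\mathbf 1$ and $g(S)\ge\frac12g(O)-2\eps$.
\end{lemma}
\begin{proof}
The constructed program has at most $d/\delta$ \textsc{Slot} instructions. At most $2d/\delta$ of its \textsc{Price} instructions end because of load, and at most $1/(2\delta^2)+1$ end because of value. The total is at most $1/\delta^2$. Every step (S3) completes a chunk, so the construction terminates, and the algorithm runs this program.

In each coordinate, the \textsc{Price} instructions exceed the load of the small elements of $O$ by at most $2\eps$. The \textsc{Slot} instructions exceed the load of the large ones by at most $\delta^2\cdot d/\delta\le\eps$. This gives the load bound.

If $g(S)\ge\frac12$, the value bound holds. Otherwise all of $O$ is charged. Let $U$ be the union of $S$ and all witnesses. By submodularity, $g(U)\le g(S)+(3d/\delta)\delta^2\le g(S)+\eps$. A small element $o$ charged at price $\lambda$ either lies in $U$ or was rejected at price $\lambda$ against a subset of $U$. In both cases $g(o\mid U)\le\lambda\cdot a_o$. For a large element $o$, the marginal $g(o\mid U)$ is at most $\delta^2$ plus the value added by its slot. Therefore, by \eqref{eq:lead},
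\begin{align*}
g(O)\le g(U)+\sum_{o\in O}g(o\mid U)
&\le g(S)+\eps+\sum\lambda\cdot y+g_{\rm sl}+d\delta\\
&\le2g(S)+3\eps\enspace.\qedhere
\end{align*}
\end{proof}

We now return to Problem~\eqref{eq:main}. We allow $r\ge0$ additional constraints $b_j(S)\le1$, where each $b_j$ is non-negative and modular. The set $\opt$ is required to satisfy them.

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:half}
Let $g$ be monotone and submodular. There is a deterministic single-pass algorithm with memory $2^{\poly((r+1)/\eps)}\,k\log(2k)$ that returns a set $R$ with $|R|\le k$, with $b_j(R)\le1+\eps$ for all $j$, and with
\[
g(R)-c(R)\ge\left(\tfrac12-\eps\right)g(\opt)-c(\opt)\enspace.
\]
It makes $2^{\poly((r+1)/\eps)}\log(2k)$ queries per element.
\end{theorem}
\end{mdframed}
\begin{proof}
Discard every element that violates a budget on its own. The copy for $V$ keeps only the elements with $g(e)-c_e>\eps V/k$ and $c_e\le V$. On these it runs \textsc{Branching Prices} with utility $g/V$ and loads $(1/k,\,c_e/V,\,b_1(e),\dots,b_r(e))$. It abandons any program that holds more than $2k$ elements. At the end, each set with more than $k$ elements is trimmed to the $k$ elements that had the largest marginal gains when added. The trimmed sets with all $b_j\le1+3\eps$ are candidates.

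Let $V$ satisfy \eqref{eq:scale}, and let $O$ be the part of $\opt$ that this copy keeps. Every other element of $\opt$ has $\frac12g(e)-c_e\le\eps V/k$. By subadditivity,
\[
\tfrac12g(O)-c(O)\ge\tfrac12g(\opt)-c(\opt)-\eps V\enspace.
\]
The set $S$ of Lemma~\ref{lem:list} has $|S|\le(1+3\eps)k$, $c(S)\le c(O)+3\eps V$ and $b_j(S)\le1+3\eps$. By submodularity, its trimmed version $S'$ has $g(S')\ge(1-3\eps)g(S)$. Hence
\[
g(S')-c(S')\ge\tfrac12g(O)-c(O)-7\eps V\ge\left(\tfrac12-16\eps\right)g(\opt)-c(\opt)\enspace.
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Reweighted Distorted Greedy}\label{sec:passes}

When $\gamma<1$, a rejected element can become valuable later. The \textsc{Distorted Greedy} algorithm of \cite{HFWK19} copes with this by using one pass for each of its $k$ steps. We reduce the number of passes by a dichotomy. If only a few elements of $\opt$ are currently useful, then one of them is very useful. If many are useful, then we can raise their weights, and later find useful elements by sampling.

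Fix $\eps\in(0,\frac14]$, and suppose for now that we know numbers $G>0$ and $C$ with
\begin{equation}\label{eq:guess}
(1-\eps)g(\opt)\le G\le g(\opt),\qquad c(\opt)\le C\le c(\opt)+\eps G\enspace.
\end{equation}
A \emph{state} is a pair $(S,i)$ with $|S|\le i\le k$. Let $\omega_i=(1-\gamma/k)^{k-i}$, and define the distorted objective $\Phi=\omega_ig(S)-c(S)$. For $i<k$, define the threshold $\tau$ and the \emph{excess} $x(e)$ of an element by
\[
\tau=\frac{\gamma\omega_{i+1}(G-g(S))-C-\eps G}{k},\qquad
x(e)=\omega_{i+1}g(e\mid S)-c_e-\tau\enspace.
\]
Whenever $\tau\le0$, the algorithm immediately moves to $(S,i+1)$; we call this a \emph{skip}. So elements are examined only when $\tau>0$. An element is \emph{active} if $x(e)\ge0$. \emph{Adding} an active element means moving to $(S\cup\{e\},i+1)$.

\begin{lemma}\label{lem:phi}
At all times, $g(S)-c(S)$ is at least the sum of the excesses that the added elements had when they were added. If $i=k$, then $g(S)-c(S)\ge(1-e^{-\gamma}-\eps)G-C$.
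\end{lemma}
\begin{proof}
Adding $e$ increases $\Phi$ by $\frac\gamma k\omega_{i+1}g(S)+\tau+x(e)\ge x(e)$. A skip increases it by $\frac\gamma k\omega_{i+1}g(S)\ge0$. Initially $\Phi=0$, and always $g(S)-c(S)\ge\Phi$. This proves the first claim. In both kinds of move the increase is at least
\[
\tfrac\gamma k\omega_{i+1}g(S)+\tau=\tfrac1k\left(\gamma\omega_{i+1}G-C-\eps G\right)\enspace.
\]
Summing over $i$ and using $\frac\gamma k\sum_{i=1}^k\omega_i=1-(1-\gamma/k)^k\ge1-e^{-\gamma}$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:active}
If $\tau>0$, then some element of $\opt$ is active. If at most $h$ elements of $\opt$ are active, then one of them has excess at least $\eps G/h$.
\end{lemma}
\begin{proof}
By weak submodularity, monotonicity and \eqref{eq:guess},
\[
\sum_{o\in\opt}x(o)\ge\gamma\omega_{i+1}(G-g(S))-C-k\tau=\eps G\enspace.
\]
Inactive elements contribute negative terms to this sum.
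\end{proof}

Algorithm~\ref{alg:reweight} runs for $T\le k$ iterations, and it stops at once if $i$ reaches $k$. Its parameters are
\[
h=\left\lceil\frac{6k\log_2n}{T}\right\rceil,\qquad\beta=\frac h{3k},\qquad s=\left\lceil\frac1\beta\ln\frac{2k}\eps\right\rceil\enspace.
\]
The weight of an element $e$ is $w(e)=2^j$, where $j$ is the number of recorded states in which $e$ is active. Weights need not be stored. Every recorded set is a prefix of $S$, so $w(e)$ can be computed when $e$ arrives. Independent samples proportional to $w$ can then be drawn in one pass by reservoir sampling.

\begin{algorithm}[ht]
\caption{\textsc{Reweighted Distorted Greedy}}\label{alg:reweight}
\begin{algorithmic}
\STATE \textbf{Input:} $g$, $\gamma$, $c$, $k$, error $\eps$, iterations $T$, guesses $G$ and $C$
\STATE Start in the state $(\varnothing,0)$
\FOR{$T$ iterations}
\STATE In one pass, draw $\min\{h,k\}$ batches of $s$ independent samples each, proportionally to $w$
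\FOR{each batch in turn}
\IF{the batch contains an active element}
\STATE Add one such element
\ELSE
\STATE Record the current state
\STATE In one pass, find an element of largest excess, and add it if it is active
\STATE End this iteration
\ENDIF
\ENDFOR
\ENDFOR
\STATE \textbf{Return} $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:clarkson}
With probability at least $1-\eps$, either $i$ reaches $k$, or the algorithm adds at least $T/4$ elements of excess at least $\eps G/h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:active}, every examined batch leads to an addition, so at most $k$ batches are examined. Within an iteration, a batch is independent of the state in which it is examined. If the active elements carry more than a $\beta$ fraction of the total weight, then the batch misses them with probability at most $e^{-\beta s}\le\eps/(2k)$. So, with probability at least $1-\eps$, every recording multiplies the total weight by at most $1+\beta$. Assume that this holds and that $i$ never reaches $k$.

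At most $k/h$ iterations record no state, since each of them adds $\min\{h,k\}$ elements. Let $T_1$ be the number of recorded states with at least $h$ active elements of $\opt$, and let $T_2$ be the number of other recorded states. No weight exceeds the total weight, and $\log_2(1+\beta)\le1.5\beta$. Hence, at the end,
\[
hT_1\le\sum_{o\in\opt}\log_2w(o)\le k\log_2n+1.5k\beta(T_1+T_2)=k\log_2n+\tfrac h2(T_1+T_2)\enspace.
\]
This gives $T_1\le(2k/h)\log_2n+T_2$. Therefore
\[
T\le k/h+T_1+T_2\le(3k/h)\log_2n+2T_2\le T/2+2T_2\enspace,
\]
and $T_2\ge T/4$. By Lemma~\ref{lem:active}, each of these $T_2$ states is followed by an addition of excess at least $\eps G/h$.
\end{proof}

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:passes}
For every $T\ge1$ there is an algorithm with $2T+1$ passes and memory $O(\eps^{-2}k\log^2(k/\eps))$ whose output $R$ satisfies, with probability at least $1-\eps$,
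\[
g(R)-c(R)\ge\min\left\{(1-e^{-\gamma}-3\eps)g(\opt)-c(\opt),\ \frac{\eps T^2\,g(\opt)}{40k\log_2n}\right\}.
\]
In particular, $O(\sqrt{k\log n/\eps})$ passes give a $(1-e^{-\gamma}-4\eps)$-approximation.
\end{theorem}
\end{mdframed}
\begin{proof}
The first pass computes $\mu$. We may assume that the first term of the minimum is positive. Then
\[
k\mu\ge\sum_{o\in\opt}(g(o)-c_o)\ge\gamma g(\opt)-c(\opt)>\eps g(\opt)\enspace,
\]
so $\mu<g(\opt)<k\mu/\eps$. Take $G$ from a geometric grid covering this range, and take $C$ from the multiples of $\eps G$ up to $2G$. Among these $O(\eps^{-2}\log(k/\eps))$ pairs, one satisfies \eqref{eq:guess}. We run Algorithm~\ref{alg:reweight} for all pairs in parallel, with $\min\{T,k\}$ iterations. Each run stores $O(k\log(k/\eps))$ elements.

Consider a correct pair. If $i$ reaches $k$, which always happens when $T\ge k$, then Lemma~\ref{lem:phi} and \eqref{eq:guess} give the first term. Otherwise $h\le7k\log_2n/T$, and Lemmas~\ref{lem:phi} and~\ref{lem:clarkson} give a value of at least $\eps GT^2/(28k\log_2n)$. This is at least the second term.

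For $T\ge\sqrt{40k\log_2n/\eps}$, the minimum is the first term. The output never has negative value, so the failure event costs at most $\eps g(\opt)$ in expectation.
\end{proof}

The algorithm also runs in the distributed model, with $O(T)$ rounds, the same memory bound per machine up to a constant factor, and total storage $O(n)$. In one round, every machine receives the current solutions and a share of $\Omega$, and computes weights or excesses for its share. In another round, one machine processes the samples.

\subsection{Windowed Distorted Greedy}\label{sec:random}

Now the order is uniformly random and $n$ is known. Let $k\ge2$, and set
\[
\eps=k^{-1/3},\qquad m=\lceil k/\eps\rceil,\qquad\rho=\frac{1-\eps}m,\qquad\omega_i=(1-\gamma\rho)^{m-i}\enspace.
\]
We cut the stream into $m$ consecutive \emph{windows}, whose sizes we draw from the uniform multinomial distribution. Equivalently, every element lies in an independent, uniformly random window.

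There are many more than $k$ windows, so we need a rule that limits the number of selections. We charge a price that grows when the solution is ahead of schedule. Let $\eta=2V/(\eps k)^2$, let $S_i$ be the solution after window $i$, and define
\begin{gather*}
D_i=|S_i|-\rho ki,\qquad\lambda_i=\eps V/k+\eta D_{i-1}^+,\\
\sigma_i(e)=\omega_ig(e\mid S_{i-1})-c_e-\lambda_i\enspace.
\end{gather*}
Algorithm~\ref{alg:window} breaks ties by a fixed order on $\Omega$. It needs to hold only $S_{i-1}$ and the best element of positive score seen so far in the window. As required in Section~\ref{sec:prelim}, it holds nothing until an element with $g(e)-c_e>\eps V/k$ arrives.

\begin{algorithm}[ht]
\caption{\textsc{Windowed Distorted Greedy}}\label{alg:window}
\begin{algorithmic}
\STATE \textbf{Input:} $g$, $\gamma$, $c$, $k$, scale $V$
\STATE $S_0\gets\varnothing$
\FOR{$i=1$ \textbf{to} $m$}
\IF{window $i$ contains an element with $\sigma_i(e)>0$}
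\STATE $S_i\gets S_{i-1}\cup\{e_i\}$, where $e_i$ maximizes $\sigma_i$ in the window
\ELSE
\STATE $S_i\gets S_{i-1}$
\ENDIF
\STATE \textbf{if} $|S_i|=k$ or $i=m$ \textbf{then return} $S_i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $X_i=|S_i|-|S_{i-1}|$, and let $H_i=(S_0,\dots,S_i)$. Each element arrives only once. The next lemma shows that, given only the history of our selections, each window is still as good as a fresh sample.

\begin{lemma}\label{lem:window}
If the algorithm reaches window $i$, then
\[
\E[X_i\sigma_i(e_i)\mid H_{i-1}]\ge\rho\sum_{o\in\opt}\sigma_i(o)^+\enspace,
\]
where $X_i\sigma_i(e_i)$ is read as $0$ when $X_i=0$.
\end{lemma}
\begin{proof}
Fix a value of $H_{i-1}$. It determines $\sigma_1,\dots,\sigma_i$. This history occurs if and only if two conditions hold. First, every selected element lies in the window where it was selected. Second, every other element $e$ avoids each window $j<i$ in which $\sigma_j(e)>0$ and $e$ would have beaten the selected element, if there was one.

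These are separate conditions on the individual elements. Given the history, the windows of the unselected elements are therefore independent, and each is uniform on a subset of $\{1,\dots,m\}$ that contains $i$. So each of these elements lies in window $i$ independently with probability at least $1/m$.

Selected elements have negative score. The expectation of the largest positive score can only fall if we keep just the unselected elements of $\opt$, each with probability exactly $1/m$. A given one of them is then alone in the window with probability at least $\frac1m(1-\frac1m)^{k-1}\ge\frac1m(1-\frac km)\ge\rho$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $\Phi_i=\omega_ig(S_i)-c(S_i)$. If the algorithm reaches window $i$, then
\[
\E[\Phi_i-\Phi_{i-1}-\lambda_i(X_i-\rho k)\mid H_{i-1}]\ge\gamma\rho\,\omega_ig(\opt)-\rho\,c(\opt)\enspace.
\]
\end{lemma}
\begin{proof}
Since $\omega_{i-1}=(1-\gamma\rho)\omega_i$, we have
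\[
\Phi_i-\Phi_{i-1}=\gamma\rho\,\omega_ig(S_{i-1})+X_i\sigma_i(e_i)+\lambda_iX_i\enspace.
\]
Weak submodularity and monotonicity give
\[
\sum_{o\in\opt}\sigma_i(o)^+\ge\gamma\omega_i\big(g(\opt)-g(S_{i-1})\big)-c(\opt)-k\lambda_i\enspace.
\]
Combine these with Lemma~\ref{lem:window}.
\end{proof}

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:random}
On a stream of known length in uniformly random order, there is a single-pass algorithm with memory $O(k\log k)$ and $O(\log k)$ queries per element whose output $R$ satisfies $|R|\le k$ and
\[
\E[g(R)-c(R)]\ge\left(1-e^{-\gamma}-7k^{-1/3}\right)g(\opt)-c(\opt)\enspace.
\]
\end{theorem}
\end{mdframed}
\begin{proof}
Consider the copy that satisfies \eqref{eq:scale}, and let $t\le m$ be the window in which it returns. This is a bounded stopping time. Summing Lemma~\ref{lem:drift} up to $t$, and using $\rho m\le1$, gives
\begin{equation}\label{eq:stop}
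\E[\Phi_t]\ge\E\Big[\sum_{i\le t}\gamma\rho\,\omega_ig(\opt)+\sum_{i\le t}\lambda_i(X_i-\rho k)\Big]-c(\opt)\enspace.
\end{equation}
Note that $X_i-\rho k=D_i-D_{i-1}$, so
\[
D_{i-1}^+(X_i-\rho k)\ge\tfrac12\left[(D_i^+)^2-(D_{i-1}^+)^2-(X_i-\rho k)^2\right].
\]
Also, $\sum_{i\le t}(X_i-\rho k)^2\le k+m(\rho k)^2\le2k$ and $\eta k=2\eps V$. Therefore
\[
\sum_{i\le t}\lambda_i(X_i-\rho k)\ge-\eps V+\tfrac\eta2(D_t^+)^2-\eta k=\tfrac\eta2(D_t^+)^2-3\eps V\enspace.
\]
If $t<m$, then $|S_t|=k$ and $D_t\ge\eps k$. In that case $\frac\eta2(D_t^+)^2\ge V\ge g(\opt)$, which covers the terms $i>t$ missing from the first sum in \eqref{eq:stop}. The full sum of coefficients is
\[
\sum_{i=1}^m\gamma\rho\,\omega_i=1-(1-\gamma\rho)^m\ge1-e^{-\gamma(1-\eps)}\ge1-e^{-\gamma}-\eps\enspace.
\]
The theorem follows from $g(S_t)-c(S_t)\ge\Phi_t$ and $V<2g(\opt)$.
\end{proof}

An offline algorithm can shuffle its input. By the hardness theorem of \cite{HFWK19}, no random-order algorithm with polynomially many queries can therefore achieve $1-e^{-\gamma}+\eps$ for a constant $\eps>0$.

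\section{Hardness Result}\label{sec:hard}

We now show that the quadratic trade-off in Theorem~\ref{thm:passes} cannot be improved by more than logarithmic factors. Throughout this section $c=0$, and for $\gamma\in(0,1)$ we write
\[
L=\frac1{1-\gamma},\qquad\Lambda=L\ln(4kL)\ge L\enspace.
\]

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:hard}
Let $\gamma\in(0,1)$ and $1\le M\le n/k^4$. Consider a randomized algorithm for maximizing a monotone $\gamma$-weakly submodular function subject to $|S|\le k$, which is either
\begin{enumerate}
\item[(a)] a $q$-pass streaming algorithm with memory $M$, or
\item[(b)] a $q$-round distributed algorithm with at most $kn/M$ machines, each holding at most $M$ elements.
\end{enumerate}
Then its approximation ratio is at most $3\Lambda(q+2)^2/k$.
\end{theorem}
\end{mdframed}

The hard function has $q+1$ layers, and each layer is invisible until all earlier layers are represented in the query. The next proposition collects the properties that we need. We prove it in Section~\ref{sec:construction}.

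\begin{proposition}\label{prop:construction}
Let $p\le k$ and $K=\lfloor k/p\rfloor$. For all disjoint sets $T_1,\dots,T_p\subseteq\Omega$ of size $K$, there are functions $g$ and $g_0,\dots,g_{p-1}$ with the following properties.
\begin{enumerate}
\item[(P1)] $g$ is monotone and $\gamma$-weakly submodular, and $g(\varnothing)=0$.
\item[(P2)] $g(T_1\cup\dots\cup T_p)\ge K$.
\item[(P3)] If $|S|\le k$ and $S\cap T_p=\varnothing$, then $g(S)\le(p+1)\Lambda$.
\item[(P4)] $g_j$ does not depend on $T_{j+1},\dots,T_p$, and $g(S)=g_j(S)$ unless $S$ meets all of $T_1,\dots,T_{j+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $p=q+1$. We may assume $p\le k$, since otherwise the claimed bound exceeds $1$. Split $\Omega$ into blocks $B_1,\dots,B_p$ of nearly equal size. Independently for each $j$, let $T_j$ be a uniformly random $K$-element subset of $B_j$. A fixed element lies in $T_j$ with probability at most $2k/n$. By Yao's principle, it suffices to consider a deterministic algorithm on this random instance. We first show that its execution on $g$ is likely to coincide with its execution on $g_q$.

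(a) The blocks arrive in the order $B_p,\dots,B_1$. For $j\le q$, let $t_j$ be the moment in pass $j$ just before $B_j$ begins. Let $t_{q+1}$ be the end of the execution. Let $E_j$ be the event that the algorithm holds no element of $T_{j+1}$ at time $t_j$.

We claim that if $E_1,\dots,E_{j-1}$ hold, then before $t_j$ the memory never meets all of $T_1,\dots,T_j$. For $j=1$ this is clear, because $B_1$ has not yet arrived. For the inductive step, no element of $B_{j+1}$ arrives between $t_j$ and $t_{j+1}$. So under $E_j$ the memory misses $T_{j+1}$ throughout this interval, which proves the claim for $j+1$.

By (P4), under $E_1,\dots,E_{j-1}$ the execution up to $t_j$ coincides with the execution on $g_{j-1}$. The latter is independent of $T_{j+1}$. Hence $E_j$ is the first event to fail with probability at most $2Mk/n\le2/k^3$. If none fails, the whole execution coincides with the execution on $g_q$.

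(b) Suppose that the first $j-1$ rounds on $g$ coincide with those on $g_{j-1}$ and on $g_j$. This holds trivially for $j=1$. In the execution on $g_{j-1}$, the assignment for round $j$ is independent of $T_j$ and $T_{j+1}$. The probability that some machine in that assignment meets both sets is at most
\[
\frac{kn}M\left(\frac{2Mk}n\right)^2\le\frac4k\enspace.
\]
If no machine does, then no set queried in round $j$ meets all of $T_1,\dots,T_{j+1}$. By (P4), the first $j$ rounds on $g$ then coincide with those on $g_j$ and, if $j<q$, on $g_{j+1}$.

In both models, the execution therefore coincides with that on $g_q$, except with probability at most $4q/k$. The output on $g_q$ is independent of $T_p$, so it meets $T_p$ with probability at most $2k^2/n\le2/k$. By (P2), (P3) and $K\ge k/(2p)$, the expected ratio is at most
\[
\frac{(q+2)\Lambda}K+\frac{4q+2}k\le\frac{3\Lambda(q+2)^2}k\enspace.\qedhere
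\]
\end{proof}

For $c=0$, the best singleton is a $\gamma/k$-approximation. Combining this fact with Theorem~\ref{thm:passes} for $\eps=\gamma/10$, and with Theorem~\ref{thm:hard}, gives the whole trade-off.

\begin{corollary}
Fix $\gamma\in(0,1)$, and let the memory bound lie between a sufficiently large constant times $k\log^2(2k)$ and $n/k^4$. Up to factors logarithmic in $n$, the best ratio attainable for $c=0$ in $q$ passes is $\min\{1,q^2/k\}$. For every fixed $\alpha\in(0,1-e^{-\gamma})$, an $\alpha$-approximation for Problem~\eqref{eq:main} takes $\tilde\Theta(\sqrt k)$ passes. Both statements also hold for distributed rounds, with total storage at most $kn$.
\end{corollary}

The change at $\gamma=1$ is abrupt. Theorem~\ref{thm:hard} excludes a constant ratio in a constant number of passes even when $\gamma=1-k^{-0.99}$.

\subsection{Proof of Proposition~\ref{prop:construction}}\label{sec:construction}

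We start from a smoothed version of $\min_j\{x_j+\Lambda(j-1)\}$. For $x\in\mathbb R_{\ge0}^p$, let
\[
Z(x)=\sum_{j=1}^pe^{-(x_j+\Lambda(j-1))/L},\qquad F(x)=-L\ln Z(x)\enspace.
\]
The function $F$ is increasing, and it is concave because log-sum-exp is convex. Let $\bar x$ be obtained from $x$ by setting to zero all coordinates after its first zero coordinate, with $\bar x=x$ if there is none. For $S\subseteq\Omega$, let $x(S)=(|S\cap T_1|,\dots,|S\cap T_p|)$, and define
\[
g(S)=F\big(\overline{x(S)}\big)-F(0)+\frac Lk|S|\enspace.
\]
Define $g_j$ by the same formula with $T_{j+1},\dots,T_p$ replaced by empty sets. The truncation hides the later layers, and the linear term absorbs the error that it causes.

\begin{lemma}\label{lem:F}
Let $u_j$ be the $j$th unit vector. For all $x\ge0$,
\[
F(x+u_j)-F(x)\ge\gamma\,\partial_jF(x)\qquad\text{and}\qquad0\le F(x)-F(\bar x)\le\frac1{2k}\enspace.
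\]
\end{lemma}
\begin{proof}
The derivative $\pi_j=\partial_jF(x)$ is the share of the $j$th term in $Z(x)$. Hence
\[
F(x+u_j)-F(x)=-L\ln\left(1-\pi_j(1-e^{-1/L})\right)\ge L(1-e^{-1/L})\pi_j\enspace,
\]
and $L(1-e^{-1/L})\ge1-\frac1{2L}\ge\gamma$.

For the second claim, we may assume that $x$ has a first zero coordinate $z$. Then $Z(x)\ge e^{-\Lambda(z-1)/L}$. Since $e^{-\Lambda/L}=1/(4kL)\le\frac12$,
\[
0\le Z(\bar x)-Z(x)\le\sum_{j>z}e^{-\Lambda(j-1)/L}\le2e^{-\Lambda/L}Z(x)=\frac{Z(x)}{2kL}\enspace.
\]
Taking logarithms completes the proof.
\end{proof}

\begin{lemma}
Property (P1) holds.
\end{lemma}
\begin{proof}
The map $x\mapsto\bar x$ is monotone, so $g$ is monotone, and clearly $g(\varnothing)=0$. For weak submodularity it suffices to consider disjoint sets $A$ and $B\ne\varnothing$. Let $x=x(A)$ and $y=x(B)$. By Lemma~\ref{lem:F}, an element $e\in B\cap T_j$ has $g(e\mid A)\ge\gamma\,\partial_jF(x)-\frac1{2k}+\frac Lk$. An element outside all the sets $T_j$ has marginal $\frac Lk$. Thus
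\[
\sum_{e\in B}g(e\mid A)\ge\gamma\,\nabla F(x)\cdot y+|B|\left(\frac Lk-\frac1{2k}\right).
\]
Concavity and Lemma~\ref{lem:F} give
\[
g(B\mid A)\le\nabla F(x)\cdot y+\frac1{2k}+|B|\frac Lk\enspace.
\]
Since $(1-\gamma)L=1$, the first bound exceeds $\gamma$ times the second by $(|B|-\gamma)/(2k)\ge0$.
\end{proof}

It remains to check the other three properties. Property (P2) follows from $F(K,\dots,K)=K+F(0)$. For (P3), the last term of $Z$ gives $F(\bar x)\le\Lambda(p-1)$ whenever $x_p=0$. In addition, $-F(0)\le L\ln2\le\Lambda$ and $\frac Lk|S|\le\Lambda$. For (P4), if $S$ misses $T_z$ for some $z\le j+1$, then $\overline{x(S)}$ vanishes from coordinate $z$ onward. It is therefore unchanged when $T_{j+1},\dots,T_p$ are emptied. This completes the proof of Proposition~\ref{prop:construction}.

\section{Conclusion}\label{sec:conclusion}

Costs and weak submodularity affect streaming algorithms very differently. Costs leave the single-pass threshold at $1/2$. Any fixed departure from submodularity raises the number of passes needed for a constant ratio to about $\sqrt k$. A random order restores the offline guarantee in a single pass.

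Some gaps remain. The memory in Theorem~\ref{thm:half} is exponential in $\poly(1/\eps)$, so that algorithm is mainly of theoretical interest, and it does not determine the threshold for budgets that must be met exactly. Our pass bounds differ by logarithmic factors, and the upper bound does not improve as $\gamma$ approaches $1$. Finally, Theorem~\ref{thm:random} is tight only as $k$ grows.

\end{document}
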